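\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bw}{\boldsymbol{w}}
\newcommand{\Bn}{\boldsymbol{n}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\Bt}{\boldsymbol{\tau}}
\newcommand{\Bp}{\boldsymbol{\phi}}
\newcommand{\BA}{\boldsymbol{A}}
\newcommand{\BF}{\boldsymbol{F}}
\newcommand{\BU}{\boldsymbol{U}}
\newcommand{\BV}{\boldsymbol{V}}
\newcommand{\BW}{\boldsymbol{W}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcT}{\mathcal{T}}
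\newcommand{\ds}{\partial_*}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stability of Poiseuille flows]{A short proof of the uniform structural stability of Poiseuille flows in a periodic pipe with Navier boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Xie proved that Poiseuille flows in a periodic pipe with Navier boundary conditions are locally unique and structurally stable among steady axisymmetric flows, uniformly in the flux $\Phi$ and the slip coefficient. We give a short, self-contained proof. The construction of boundary layers is replaced by one test function, namely the vorticity minus a power of the radius with the same value at the wall. The conclusion is also stronger. The $H^2$ estimate holds without the loss of a factor $\Phi^{1/4}$, and the force may have size $\Phi^{1/3}$ instead of $\Phi^{1/32}$.
\end{abstract}

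\maketitle

\section{Introduction and Main Results}

The velocity $\Bu$ and pressure $p$ of a steady incompressible flow with unit viscosity, driven by a force $\BF$, satisfy
\begin{equation}\label{NS}
\Bu\cdot\nabla\Bu-\Delta\Bu+\nabla p=\BF,\qquad \dv\Bu=0.
\end{equation}
Leray's problem asks for solutions in a nozzle which approach Poiseuille flows at its straight ends. It was solved for small flux in \cite{Amick,LS} and remains open in general; see \cite{Galdi}. One is thus led to ask whether a Poiseuille flow with large flux is isolated among steady flows, and how it responds to a force.

For axisymmetric flows in a pipe with no slip, these questions were answered by Wang and Xie \cite{WX1,WX2}, with bounds uniform in the flux. Periodic strips were treated in \cite{SWX}. The large flux estimates in these papers rest on boundary layer analysis. Galdi, Gazzola, Korobkov, Ren and Sperone \cite{GGKRS} used a multiplier of McLeod to handle every flux in a plane channel, with constants that depend on the flow. Sha, Wang and Xie \cite{SWX2} recently showed that bounded unforced axisymmetric flows in a pipe, with no slip and nonnegative axial velocity, are Hagen--Poiseuille flows.

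Let $B\subset\mathbb{R}^2$ be the unit disk and $\Omega=B\times(\mathbb{R}/2\pi\mathbb{Z})$, with cylindrical coordinates $(r,\theta,z)$. We impose the Navier conditions and prescribe the flux:
\begin{equation}\label{BC}
\Bu\cdot\Bn=0,\quad 2\Bn\cdot D(\Bu)\cdot\Bt+\alpha\Bu\cdot\Bt=0\ \text{ on }\partial\Omega,\qquad \int_B u^z\,dxdy=\Phi .
\end{equation}
Here $D(\Bu)$ is the symmetric part of $\nabla\Bu$, $\Bt$ is any tangent vector, and $\alpha\ge0$. After a reflection in $z$ we may take $\Phi\ge0$. For $\BF=0$, a solution is the Poiseuille flow
\begin{equation}\label{U}
\BU=U(r)\Be_z,\qquad U(r)=\frac{\Phi}{\pi}\,\frac{4+2\alpha(1-r^2)}{4+\alpha}.
\end{equation}
The problem linearized at $\BU$ is
\begin{equation}\label{lin}
\left\{\begin{aligned}
&U\partial_z\Bv+v^rU'\Be_z-\Delta\Bv+\nabla P=\BF,\quad \dv\Bv=0\quad\text{in }\Omega,\\
&\Bv\cdot\Bn=0,\quad 2\Bn\cdot D(\Bv)\cdot\Bt+\alpha\Bv\cdot\Bt=0\ \text{ on }\partial\Omega,\qquad \int_B v^z\,dxdy=0.
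\end{aligned}\right.
\end{equation}
Stability uniform in both $\Phi$ and $\alpha$ was proved in \cite{WX}, and the infinite pipe was then studied in \cite{WX3}. The purpose of this paper is to give an elementary proof of the theorems of \cite{WX}.

A \emph{strong solution} has velocity in $H^2(\Omega)$ and pressure of the form $q+cz$, with $q\in H^1(\Omega)$ and $c$ constant. The linear part is needed already for $\BU$. When $\alpha=0$, the rotation $r\Be_\theta$ solves \eqref{lin} with $\BF=0$, and $\BU+cr\Be_\theta$ solves \eqref{NS}--\eqref{BC} with $\BF=0$. Uniqueness then requires a normalization, and we include in the definition of a strong solution that its azimuthal component has mean zero on the wall:
\begin{equation}\label{normal}
\int_{\partial\Omega}v^\theta\,dS=0\qquad\text{if }\alpha=0 .
\end{equation}
This condition is not displayed in the statements of \cite{WX}, but it is the choice made in the proof there. As in \cite{WX}, the force is subject to
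\begin{equation}\label{comp}
\int_{-\pi}^{\pi}\int_0^1F^\theta r^2\,drdz=0,
\end{equation}
that is, it is orthogonal to $r\Be_\theta$ in $L^2(\Omega)$. We write $\Bv_0$ for the average of $\Bv$ in $z$, and $\mcQ\Bv=\Bv-\Bv_0$. All constants $C$, $C_j$, $\varepsilon$, $\Phi_0$ are absolute. In particular, they do not depend on $\Phi$, $\alpha$ or $\BF$.

We begin with the linear result.

\begin{theorem}\label{thm1}
Let $\BF\in L^2(\Omega)$ be axisymmetric and satisfy \eqref{comp}. Then \eqref{lin} has exactly one axisymmetric strong solution, and
\begin{equation}\label{linest}
\|\Bv\|_{H^2(\Omega)}+(1+\Phi)^{\frac23}\|\mcQ\Bv\|_{L^2(\Omega)}\le C_0\|\BF\|_{L^2(\Omega)}.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{WX}, which bounds $\|\Bv\|_{H^{3/2}}$ by $C\|\BF\|_{L^2}$ and $\|\Bv\|_{H^2}$ by $C(1+\Phi^{1/4})\|\BF\|_{L^2}$. We normalize the norms so that $\|\cdot\|_{H^{3/2}}\le\|\cdot\|_{H^2}$.
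\end{remark}

For the nonlinear problem, one statement covers small and large forces.

\begin{theorem}\label{thm2}
There are constants $\varepsilon,C>0$ with the following property. Let $\BF\in L^2(\Omega)$ be axisymmetric, satisfy \eqref{comp}, and obey $\|\BF\|_{L^2(\Omega)}\le\varepsilon(1+\Phi)^{1/3}$. Then \eqref{NS}--\eqref{BC} has an axisymmetric strong solution with
\begin{equation}\label{nonest}
\|\Bu-\BU\|_{H^2(\Omega)}+(1+\Phi)^{\frac23}\|\mcQ(\Bu-\BU)\|_{L^2(\Omega)}\le C\|\BF\|_{L^2(\Omega)}.
\end{equation}
It is the only axisymmetric strong solution with $\|\Bu-\BU\|_{H^{3/2}(\Omega)}\le C\varepsilon(1+\Phi)^{1/3}$.
\end{theorem}

The main theorem of Wang and Xie, \cite[Theorem 1.2]{WX}, follows at once.

\begin{corollary}\label{cor}
There are constants $\varepsilon,C,\Phi_0>0$ such that the following holds for axisymmetric $\BF\in L^2(\Omega)$ satisfying \eqref{comp}.
\begin{enumerate}
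\item[(a)] If $\|\BF\|_{L^2}\le\varepsilon$, then \eqref{NS}--\eqref{BC} has exactly one axisymmetric strong solution with
\begin{equation}\label{WXest}
\|\Bu-\BU\|_{H^{3/2}}\le C\|\BF\|_{L^2},\qquad \|\Bu-\BU\|_{H^2}\le C(1+\Phi^{\frac14})\|\BF\|_{L^2}.
\end{equation}
\item[(b)] The same is true if $\Phi\ge\Phi_0$ and $\|\BF\|_{L^2}\le\Phi^{1/32}$. In this case the solution also satisfies $\|\mcQ(\Bu-\BU)\|_{L^2}\le\Phi^{-7/12}$.
\end{enumerate}
\end{corollary}

Let us explain where the simplification comes from. For the $n$-th Fourier mode, the energy identity has two parts. Its imaginary part controls $|n|\int U|\Bv|^2$, but the weight degenerates at the wall as $\alpha\to\infty$. Its real part controls $\nabla\Bv$, but contains a term of size $\Phi|n|$ without a sign. The equation for the vorticity $\omega$ has no such term. However, $\omega$ does not vanish at the wall. In \cite{WX} one therefore first solves a problem with $\omega(1)=0$, and then corrects the boundary condition with exponential, Airy and Bessel functions. This involves separate arguments for small flux, for high frequency, and for three ranges of $\alpha$.

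We instead test the vorticity equation with
\[
\omega-\omega(1)\,r^K ,
\]
where $1/K$ is the expected width of the boundary layer. This gives $\|\Delta\Bv\|\le C(\|\BF\|+K^2\|\Bv\|)$ for all values of the parameters. The energy identity then bounds $K^2\|\Bv\|$. No special functions, approximate solutions or Stokes regularity theory are needed.

Several ingredients are taken from \cite{WX1,WX} and are reproved below. They are the stream function formulation, the energy identities for the stream function and the swirl, and the idea of exploiting the smallness of $\mcQ\Bv$ in the nonlinear term. Lemma \ref{lemW} is a form of the weighted interpolation inequality in \cite[Lemma A.4]{WX}; for earlier use of such inequalities see \cite{GHM}. Removing boundary values from a test function by a thin extension is a classical device, as in Kato's work \cite{Kato}. What is added here is its application to the wall vorticity at the scale $1/K$, and the resulting argument in Section \ref{secstream}.

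Section \ref{secform} reduces \eqref{lin} to ordinary differential equations. Section \ref{secstream} contains the main estimate. Section \ref{secswirl} treats the swirl and proves Theorem \ref{thm1}, and Section \ref{secnon} proves Theorem \ref{thm2} and Corollary \ref{cor}. Three elementary lemmas and the solvability of the ordinary differential equations are placed in two appendices.

\section{Stream function formulation of the linearized problem}\label{secform}

For scalar or vector functions on $[0,1]$ and a fixed $n\in\mathbb{Z}$, put
\begin{gather*}
(f,g)=\int_0^1f\cdot\overline g\,r\,dr,\qquad \|f\|^2=(f,f),\qquad \ds f=\frac{(rf)'}{r},\qquad \mcL f=(\ds f)',\\
[f,g]=(\ds f,\ds g)+n^2(f,g),\qquad [f]^2=[f,f].
\end{gather*}
Let $\mcO$ be the space of odd entire functions of $r$. It is preserved by $\mcL$. By density, it will suffice to treat \emph{polynomial forces}. These are finite sums of modes
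\[
\BF_n=e^{inz}\big(F^r(r)\Be_r+F^\theta(r)\Be_\theta+F^z(r)\Be_z\big),
\]
where $F^r,F^\theta$ are odd polynomials and $F^z$ is an even polynomial. For one such mode we seek a solution
\begin{equation}\label{mode}
\Bv_n=e^{inz}\big(in\psi\,\Be_r+w\,\Be_\theta-\ds\psi\,\Be_z\big),\qquad \psi,w\in\mcO .
\end{equation}
This field is divergence free and smooth on $\overline\Omega$, including the axis. With $\omega=(\mcL-n^2)\psi$, one has
\begin{equation}\label{lap}
\Delta\Bv_n=e^{inz}\big(in\omega\,\Be_r+(\mcL-n^2)w\,\Be_\theta-\ds\omega\,\Be_z\big).
\end{equation}
The problem for the stream function is
\begin{equation}\label{stream}
\left\{\begin{aligned}
&inU\omega-(\mcL-n^2)\omega=inF^r-(F^z)',\qquad \omega=(\mcL-n^2)\psi,\\
&\psi(1)=0,\qquad \omega(1)=-\alpha\psi'(1),
\end{aligned}\right.
\end{equation}
and the problem for the swirl is
\begin{equation}\label{swirl}
\left\{\begin{aligned}
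&inUw-(\mcL-n^2)w=F^\theta,\\
&w'(1)=(1-\alpha)w(1)\ \text{ if }n\ne0,\qquad w(1)=0\ \text{ if }n=0.
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{lemback}
Suppose that $\BF_n$ satisfies \eqref{comp} and that $\psi,w\in\mcO$ solve \eqref{stream} and \eqref{swirl}. Then $\Bv_n$ is a strong solution of \eqref{lin} with force $\BF_n$.
\end{lemma}

\begin{proof}
Write $v^r=in\psi$ and $v^z=-\ds\psi$, so that $\omega=inv^r-(v^z)'$. By \eqref{lap} and \eqref{swirl}, the force minus the velocity terms of \eqref{lin} equals $e^{inz}(R^r\Be_r+R^z\Be_z)$, where
\[
R^r=F^r-inUv^r+in\omega,\qquad R^z=F^z-inUv^z-U'v^r-\ds\omega .
\]
Since $U'=U'(1)r$, we have $(U'v^r)'=U'\ds v^r=-inU'v^z$. Hence \eqref{stream} says that $inR^r-(R^z)'=0$. The residual is thus smooth, periodic and curl free on $B\times\mathbb{R}$, so it is the gradient of a pressure $q+cz$.

The conditions at $r=1$ read $v^r=0$, $(v^z)'=-\alpha v^z$ and $w'=(1-\alpha)w$. The first two and the zero flux condition follow from \eqref{stream}. The third is part of \eqref{swirl} if $n\neq0$. If $n=0$, it holds because $w(1)=0$ and
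\[
w'(1)-w(1)=\int_0^1r^2\mcL w\,dr=-\int_0^1F^\theta r^2\,dr=0.
\]
Finally, \eqref{normal} holds in both cases.
\end{proof}

All estimates will be expressed through the number
\begin{equation}\label{K}
K=K_n=\max\Big\{(1+n^2)^{\frac12},\ \big(|n|U(1)\big)^{\frac12},\ (2\Phi|n|)^{\frac13}\Big\}\ge1 .
\end{equation}
From \eqref{U} we have $|U'|\le4\Phi/\pi$. Therefore
\begin{equation}\label{upper}
|nU'|\le\tfrac2\pi K^3,\qquad |n|U(r)\le K^2+K^3(1-r).
\end{equation}
In the other direction, for every $f\in C^1([0,1];\mathbb{C}^d)$ and $0<\eta\le\frac14$,
\begin{equation}\label{lower}
K^2\|f\|^2\le\frac{4\pi}{\eta}\,|n|\,\|\sqrt U f\|^2+2\eta^2\|f'\|^2\qquad\text{if }K^2>1+n^2 .
\end{equation}
Indeed, if $K^2=|n|U(1)$, this follows from $U\ge U(1)$. Otherwise $K^3=2\Phi|n|$. Then $U\ge\frac\Phi\pi(1-r^2)$ gives $K^3(1-r^2)\le2\pi|n|U$, and \eqref{lower} is Lemma \ref{lemW} with $\delta=\eta/K$.

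\section{Uniform estimates for the stream function}\label{secstream}

Set $\BF^*=(F^r,F^z)$ and $\Bv^*=(in\psi,-\ds\psi)$. Note that $\|\Bv^*\|=[\psi]$.

\begin{pro}\label{propstream}
For all $n$, $\Phi$ and $\alpha$, every solution $\psi\in\mcO$ of \eqref{stream} satisfies
\begin{equation}\label{streamest}
[\omega]+K^2\|\Bv^*\|\le C\|\BF^*\|.
\end{equation}
\end{pro}

\begin{proof}
Let $g\in C^1([0,1])$ vanish at $0$ and $1$. Pairing \eqref{stream} with $g$ and using \eqref{green}, we obtain
\begin{equation}\label{weak}
in(U\omega,g)+[\omega,g]=\ell(g):=in(F^r,g)+(F^z,\ds g),\qquad |\ell(g)|\le\|\BF^*\|\,[g].
\end{equation}
We shall make two choices of $g$.

\smallskip
\emph{Step 1. The test function $\psi$.} By \eqref{green} and the boundary conditions,
\begin{equation}\label{interp}
-[\omega,\psi]=\|\omega\|^2+\alpha|\psi'(1)|^2,\qquad\text{and hence}\qquad \|\omega\|^2\le[\omega]\,\|\Bv^*\|.
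\end{equation}
Also $(U\omega,\psi)=-[\psi,U\psi]=-\|\sqrt U\Bv^*\|^2-(\ds\psi,U'\psi)$. Thus \eqref{weak} with $g=\psi$ becomes
\[
\|\omega\|^2+\alpha|\psi'(1)|^2+in\|\sqrt U\Bv^*\|^2+in(\ds\psi,U'\psi)=-\ell(\psi).
\]
The last term on the left is real, because $2\operatorname{Re}(\ds\psi,U'\psi)=U'(1)\int_0^1(|r\psi|^2)'\,dr=0$. Taking imaginary and real parts, and using \eqref{upper}, we get
\begin{align}
|n|\,\|\sqrt U\Bv^*\|^2&\le\|\BF^*\|\,\|\Bv^*\|,\label{im}\\
\|\omega\|^2&\le\|\BF^*\|\,\|\Bv^*\|+\tfrac2\pi K^3\|\psi\|\,\|\Bv^*\|.\label{re}
\end{align}

\smallskip
\emph{Step 2. The test function $\omega-\omega(1)r^K$.} Let $\chi=r^K$. Direct integration gives
\[
\|\chi\|^2=\frac1{2K+2},\qquad \|\ds\chi\|^2=\frac{(K+1)^2}{2K},\qquad \|(1-r)\chi\|^2\le\frac1{4K^3}.
\]
With $|n|\le K$ and \eqref{upper}, it follows that
\[
[\chi]\le2K^{\frac12},\qquad \|nU\chi\|\le2K^{\frac32}.
\]
Take $g=\omega-\omega(1)\chi$ in \eqref{weak}. The term $in(U\omega,\omega)$ is purely imaginary, so the real part yields
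\[
[\omega]^2\le|\omega(1)|\big(\|\omega\|\,\|nU\chi\|+[\omega][\chi]\big)+\|\BF^*\|\big([\omega]+|\omega(1)|\,[\chi]\big).
\]
Put $M=\|\BF^*\|+K\|\omega\|$. The trace inequality in \eqref{trace} gives $K|\omega(1)|^2\le2M[\omega]$. Hence
\[
[\omega]^2\le 2K^{\frac12}|\omega(1)|\big([\omega]+M\big)+M[\omega]\le3\sqrt{M[\omega]}\,\big([\omega]+M\big)+M[\omega].
\]
If $[\omega]\ge M$, the right side is at most $7M^{1/2}[\omega]^{3/2}$. So $[\omega]\le49M$ in every case. By \eqref{interp}, $K\|\omega\|\le([\omega]\,K^2\|\Bv^*\|)^{1/2}$, and Young's inequality gives
\begin{equation}\label{key}
[\omega]\le C_1\big(\|\BF^*\|+K^2\|\Bv^*\|\big),\qquad C_1=49^2 .
\end{equation}

\smallskip
\emph{Step 3. The bound for $K^2\|\Bv^*\|$.} Suppose first that $K^2=1+n^2$. Then $K\|\psi\|\le\|\Bv^*\|$ by \eqref{hardy}. Since $\|\Bv^*\|^2=-(\omega,\psi)$, we also have $K\|\Bv^*\|\le\|\omega\|$. Inserting both inequalities in \eqref{re} gives
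\[
\big(1-\tfrac2\pi\big)K^2\|\Bv^*\|\le\|\BF^*\|.
\]

Suppose now that $K^2>1+n^2$. As $\psi(1)=0$, \eqref{green} and \eqref{hardy} show that
\[
\|\omega\|^2=\|\mcL\psi\|^2+2n^2\|\ds\psi\|^2+n^4\|\psi\|^2\ge\|\mcL\psi\|^2+n^2\|\psi'\|^2=\|(\Bv^*)'\|^2 .
\]
Apply \eqref{lower} to $\Bv^*$, and then use \eqref{im}, \eqref{interp} and \eqref{key}:
\[
K^2\|\Bv^*\|^2\le\frac{4\pi}{\eta}\|\BF^*\|\,\|\Bv^*\|+2\eta^2C_1\big(\|\BF^*\|+K^2\|\Bv^*\|\big)\|\Bv^*\|.
\]
With $\eta=1/98$ we have $2\eta^2C_1=\frac12$, and the last term is absorbed.

In both cases $K^2\|\Bv^*\|\le C\|\BF^*\|$, and \eqref{key} gives \eqref{streamest}.
\end{proof}

\begin{remark}
The slip coefficient entered only through \eqref{upper}, \eqref{lower} and the sign of $\omega(1)\overline{\psi'(1)}$. Moreover, $n$ did not have to be an integer. So Proposition \ref{propstream} holds for all real frequencies. It also holds for the no-slip problem, where $U=\frac{2\Phi}{\pi}(1-r^2)$ and $\psi(1)=\psi'(1)=0$.
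\end{remark}

\section{The swirl velocity and linear structural stability}\label{secswirl}

\subsection{Uniform estimates for the swirl}

\begin{pro}\label{propswirl}
Every solution $w\in\mcO$ of \eqref{swirl} satisfies
\begin{equation}\label{swirlest}
\|(\mcL-n^2)w\|+K^2\|w\|\le C\|F^\theta\|.
\end{equation}
\end{pro}

\begin{proof}
If $n=0$, then $K=1$, $\mcL w=-F^\theta$ and $\|w\|^2\le\|\ds w\|^2=(F^\theta,w)$, which proves \eqref{swirlest}.

Let $n\ne0$ and $E=\|F^\theta\|\,\|w\|$. Since $\ds w(1)=(2-\alpha)w(1)$, pairing the equation with $w$ gives
\[
\|\ds w\|^2-2|w(1)|^2+n^2\|w\|^2\le E,\qquad |n|\,\|\sqrt Uw\|^2\le E .
\]
The first inequality in \eqref{trace} shows that $\|w\|^2\le n^2\|w\|^2\le E$. The second shows that $\|\ds w\|^2\le E+4\|w\|\,\|\ds w\|$, whence $\|\ds w\|^2\le18E$. It follows that $K^2\|w\|^2\le CE$. This is immediate if $K^2=1+n^2$, and otherwise it follows from \eqref{lower} with $\eta=\frac14$ and \eqref{hardy}. Therefore
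\[
K^2\|w\|+K\|\ds w\|\le C\|F^\theta\|.
\]
Next, pair the equation with $nUw$ and take the imaginary part. The boundary term is real, and $\operatorname{Im}[w,Uw]=\operatorname{Im}(\ds w,U'w)$. By \eqref{upper},
\[
\|nUw\|^2\le\|F^\theta\|\,\|nUw\|+K^3\|\ds w\|\,\|w\|\le\|F^\theta\|\,\|nUw\|+C\|F^\theta\|^2 .
\]
Thus $\|nUw\|\le C\|F^\theta\|$, and the equation itself bounds $(\mcL-n^2)w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\emph{Step 1. Existence and the estimate.} Let $\BF=\sum\BF_n$ be a polynomial force satisfying \eqref{comp}. Lemmas \ref{lemex} and \ref{lemback} provide a solution $\Bv=\sum\Bv_n$ with modes of the form \eqref{mode}. By \eqref{lap} and Propositions \ref{propstream} and \ref{propswirl},
\[
\|\Delta\Bv_n\|_{L^2(\Omega)}+K_n^2\|\Bv_n\|_{L^2(\Omega)}\le C\|\BF_n\|_{L^2(\Omega)}.
\]
Since $K_n^2\ge1+n^2$, Lemma \ref{lemH2} gives $\|\Bv_n\|_{H^2(\Omega)}\le C\|\BF_n\|_{L^2(\Omega)}$. For $n\ne0$ we have $K_n^3\ge\max\{2,2\Phi\}\ge1+\Phi$. The modes are orthogonal in $L^2$ and in $H^2$, so \eqref{linest} follows by summing squares.

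By the Weierstrass theorem in the variable $r^2$, polynomial forces are dense among axisymmetric $L^2$ fields. Subtracting multiples of $r\Be_\theta$, we see that this remains true under the constraint \eqref{comp}. Approximate a general $\BF$ in this way. By \eqref{linest} and linearity, the solutions converge in $H^2$. The pressure gradients $\nabla q+c\Be_z$ then converge in $L^2$, and by Poincar\'e's inequality the limit has the same form. The real part of the limiting velocity is a strong solution satisfying \eqref{linest}.

\smallskip
\emph{Step 2. Uniqueness.} Let $\Bv$ be an axisymmetric strong solution with $\BF=0$. For divergence free $\Bp\in H^1(\Omega)$ with $\Bp\cdot\Bn=0$ and zero flux, integration by parts gives
\[
\int_\Omega(U\partial_z\Bv+v^rU'\Be_z)\cdot\Bp+2\int_\Omega D(\Bv):D(\Bp)+\alpha\int_{\partial\Omega}\Bv\cdot\Bp=0 .
\]
Take $\Bp=\partial_z\Bv$. The last two integrals vanish by periodicity. Since $\dv\Bv=0$,
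\[
\int_\Omega U'v^r\partial_zv^z=-\pi U'(1)\int_{-\pi}^{\pi}\int_0^1\partial_r\big((rv^r)^2\big)\,drdz=0 .
\]
Hence $\int_\Omega U|\partial_z\Bv|^2=0$. If $\Phi>0$, this gives $\partial_z\Bv=0$ and then $v^r=0$. So $U\partial_z\Bv+v^rU'\Be_z=0$, which is also true if $\Phi=0$.

Now $\Bp=\Bv$ gives $D(\Bv)=0$ and $\alpha\Bv=0$ on $\partial\Omega$. Thus $\Bv$ is an axisymmetric rigid motion $a\Be_z+cr\Be_\theta$. The flux condition gives $a=0$. Finally $c=0$, by the boundary values if $\alpha>0$ and by \eqref{normal} if $\alpha=0$. \qed

\section{Nonlinear Structural Stability}\label{secnon}

Put $\Lambda=(1+\Phi)^{1/3}$. Let $X$ be the Banach space of axisymmetric divergence free fields $\Bv\in H^2(\Omega)$ with $\Bv\cdot\Bn=0$, with the norm
\[
\|\Bv\|_X=\|\Bv\|_{H^2}+\Lambda^2\|\mcQ\Bv\|_{L^2}.
\]
By interpolation,
\begin{equation}\label{QH1}
\|\mcQ\Bv\|_{H^1}\le C\|\mcQ\Bv\|_{L^2}^{\frac12}\|\mcQ\Bv\|_{H^2}^{\frac12}\le C\Lambda^{-1}\|\Bv\|_X .
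\end{equation}
Let $\mcT\BF$ be the solution given by Theorem \ref{thm1}, so that $\|\mcT\BF\|_X\le C_0\|\BF\|_{L^2}$. For $\Bv,\Bw\in X$, the field $\Bv\cdot\nabla\Bw+\Bw\cdot\nabla\Bv$ is axisymmetric and lies in $L^2$. It satisfies \eqref{comp}, by an integration by parts and the antisymmetry of $\nabla(r\Be_\theta)$. We may therefore define
\[
\mcN(\Bv,\Bw)=\tfrac12\mcT(\Bv\cdot\nabla\Bw+\Bw\cdot\nabla\Bv).
\]
By the uniqueness in Theorem \ref{thm1}, $\Bu=\BU+\Bv$ is an axisymmetric strong solution of \eqref{NS}--\eqref{BC} if and only if $\Bv\in X$ and
\begin{equation}\label{fixed}
\Bv=\mcT\BF-\mcN(\Bv,\Bv).
\end{equation}

\begin{lemma}\label{lemN}
For $\Bv,\Bw\in X$,
\begin{equation}\label{bil}
\|\mcN(\Bv,\Bw)\|_X\le\frac{C_2}{2\Lambda}\big(\|\Bv\|_X\|\Bw\|_{H^{3/2}}+\|\Bv\|_{H^{3/2}}\|\Bw\|_X\big)\le\frac{C_2}{\Lambda}\|\Bv\|_X\|\Bw\|_X .
\end{equation}
\end{lemma}

\begin{proof}
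The averages $\Bv_0,\Bw_0$ are divergence free and independent of $z$, so they have no radial component. Hence $\Bv_0\cdot\nabla\Bw_0=-r^{-1}v_0^\theta w_0^\theta\,\Be_r$. This is the gradient of a function of $r$, and $\mcT$ maps it to zero. The rest of the product is
\[
\Bv\cdot\nabla\Bw-\Bv_0\cdot\nabla\Bw_0=\mcQ\Bv\cdot\nabla\Bw+\Bv_0\cdot\nabla\mcQ\Bw .
\]
Its $L^2$ norm is at most
\[
\|\mcQ\Bv\|_{L^6}\|\nabla\Bw\|_{L^3}+\|\Bv_0\|_{L^\infty}\|\nabla\mcQ\Bw\|_{L^2}
\le C\big(\|\mcQ\Bv\|_{H^1}\|\Bw\|_{H^{3/2}}+\|\Bv\|_{H^{3/2}}\|\mcQ\Bw\|_{H^1}\big).
\]
Here we used $H^1(\Omega)\subset L^6$, $H^{1/2}(\Omega)\subset L^3$ and, for $\Bv_0$, the two-dimensional embedding $H^{3/2}(B)\subset L^\infty$. The same bound holds with $\Bv$ and $\Bw$ exchanged. Now apply \eqref{linest} and \eqref{QH1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Set $C=2C_0$, $\varepsilon=1/(8C_0C_2)$ and $R=C\varepsilon\Lambda=\Lambda/(4C_2)$. Then $\|\mcT\BF\|_X\le R/2$. On the closed ball of radius $R$ in $X$, Lemma \ref{lemN} gives $\|\mcN(\Bv,\Bv)\|_X\le R/4$ and
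\[
\|\mcN(\Bv,\Bv)-\mcN(\Bw,\Bw)\|_X=\|\mcN(\Bv+\Bw,\Bv-\Bw)\|_X\le\tfrac12\|\Bv-\Bw\|_X .
\]
By the contraction principle, \eqref{fixed} has exactly one solution in this ball. It satisfies $\|\Bv\|_{H^{3/2}}\le R$.

Conversely, let $\Bv\in X$ be any solution of \eqref{fixed} with $\|\Bv\|_{H^{3/2}}\le R$. The first inequality in \eqref{bil} gives $\|\Bv\|_X\le C_0\|\BF\|_{L^2}+\frac14\|\Bv\|_X$. Hence $\|\Bv\|_X\le C\|\BF\|_{L^2}\le R$. This proves both \eqref{nonest} and the uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\varepsilon$ and $C$ from Theorem \ref{thm2}. Since $\frac1{32}<\frac13$ and $\frac1{32}-\frac23<-\frac7{12}$, there is $\Phi_0$ such that
\[
\Phi^{\frac1{32}}\le\varepsilon\Lambda\quad\text{and}\quad C\Lambda^{-2}\Phi^{\frac1{32}}\le\Phi^{-\frac7{12}}\qquad\text{for }\Phi\ge\Phi_0 .
\]
Then $\|\BF\|_{L^2}\le\varepsilon\Lambda$ in both (a) and (b), and all the stated bounds follow from \eqref{nonest}. Any solution satisfying \eqref{WXest} has $\|\Bu-\BU\|_{H^{3/2}}\le C\varepsilon\Lambda$, so it is the solution of Theorem \ref{thm2}.
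\end{proof}

\appendix

\section{Three elementary lemmas}

\begin{lemma}
Let $f\in\mcO$ and $g\in C^1([0,1])$ with $g(0)=0$. Then
\begin{gather}
-\big((\mcL-n^2)f,g\big)=[f,g]-\ds f(1)\,\overline{g(1)},\label{green}\\
\|f'\|^2+\|f\|^2\le\|\ds f\|^2,\label{hardy}\\
2|f(1)|^2\le\|\ds f\|^2,\qquad |f(1)|^2\le2\|f\|\,\|\ds f\|.\label{trace}
\end{gather}
\end{lemma}

\begin{proof}
Formula \eqref{green} is an integration by parts. Expanding the square gives $\|\ds f\|^2=\|f'\|^2+\|f/r\|^2+|f(1)|^2$, which implies \eqref{hardy}. For \eqref{trace}, apply the Cauchy--Schwarz inequality to $f(1)=(\ds f,1)$ and to $|f(1)|^2=2\operatorname{Re}(\ds f,rf)$.
\end{proof}

\begin{lemma}\label{lemW}
For $f\in C^1([0,1];\mathbb{C}^d)$ and $0<\delta\le\frac14$,
\[
\|f\|^2\le\frac2\delta\big\|\sqrt{1-r^2}\,f\big\|^2+2\delta^2\|f'\|^2 .
\]
\end{lemma}

\begin{proof}
Integrating $(r^2|f|^2)'$ from $0$ gives $r^2|f(r)|^2\le2\|f\|^2+2\|f\|\,\|f'\|$. Let $S$ be the set where $1-r^2<\delta$. Then $\int_Sr\,dr=\delta/2$ and $1\le\delta^{-1}(1-r^2)+r^2\mathbf 1_S$ on $[0,1]$. Consequently
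\[
\|f\|^2\le\delta^{-1}\big\|\sqrt{1-r^2}\,f\big\|^2+\delta\|f\|^2+\delta\|f\|\,\|f'\|.
\]
The last two terms add up to at most $\frac12\|f\|^2+\delta^2\|f'\|^2$.
\end{proof}

The next lemma uses the classical estimate $\|f\|_{H^2(B)}\le C\|\Delta' f\|_{L^2(B)}$ for $f\in H^2(B)\cap H^1_0(B)$, where $\Delta'=\partial_x^2+\partial_y^2$; see \cite[Lemma 9.17]{GT}.

\begin{lemma}\label{lemH2}
Every smooth axisymmetric field $\BV=e^{inz}\BW(x,y)$ on $\overline\Omega$ satisfies
\[
\|\BV\|_{H^2(\Omega)}\le C\big(\|\Delta\BV\|_{L^2(\Omega)}+(1+n^2)\|\BV\|_{L^2(\Omega)}\big).
\]
\end{lemma}

\begin{proof}
On $\partial B$, the field $\BW$ agrees with $\BA=W^r(1)r\Be_r+W^\theta(1)r\Be_\theta+W^z(1)\Be_z$, which is affine in $(x,y)$. Hence $\|\BW-\BA\|_{H^2(B)}\le C\|\Delta'\BW\|_{L^2(B)}$. Affine fields form a finite-dimensional space, so
\[
\|\BA\|_{H^2(B)}\le C\|\BA\|_{L^2(B)}\le C\big(\|\BW\|_{L^2(B)}+\|\Delta'\BW\|_{L^2(B)}\big).
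\]
Thus $\|\BW\|_{H^2(B)}\le C(\|\BW\|_{L^2(B)}+\|\Delta'\BW\|_{L^2(B)})$. It remains to use $\Delta\BV=e^{inz}(\Delta'-n^2)\BW$ and the interpolation inequality $|n|\,\|\BW\|_{H^1(B)}\le C(\|\BW\|_{H^2(B)}+n^2\|\BW\|_{L^2(B)})$.
\end{proof}

\section{Existence of solutions for each mode}

\begin{lemma}\label{lemex}
For a polynomial mode $\BF_n$, the problems \eqref{stream} and \eqref{swirl} have solutions $\psi,w\in\mcO$.
\end{lemma}

\begin{proof}
Let $a,b\in\mathbb{C}$ and $g=\sum_{j\ge0} g_jr^{2j+1}\in\mcO$. For $f=\sum_{j\ge0} f_jr^{2j+1}$, the equation $\mcL f=(a+br^2)f+g$ is the recursion
\[
4(j+1)(j+2)f_{j+1}=af_j+bf_{j-1}+g_j,\qquad f_{-1}=0,
\]
in which $f_0=f'(0)$ is free. Fix $\rho>0$ and put $m_j=|f_j|\rho^j$. Since $|g_j|\rho^j$ is bounded, we have $m_{j+1}\le\frac13(1+m_j+m_{j-1})$ for large $j$. So $m_j$ is bounded for every $\rho$, and $f\in\mcO$.

Apply this first to $\omega$, with $a+br^2=n^2+inU$, and then to $\psi$, with $a+br^2=n^2$. The solutions in $\mcO$ of the differential equations in \eqref{stream} are thereby parametrized affinely by $(\omega'(0),\psi'(0))\in\mathbb{C}^2$. The boundary conditions are two linear equations for these two numbers. By Proposition \ref{propstream} with $\BF^*=0$, the homogeneous system has only the zero solution, so the system is solvable. The same argument, with one parameter and Proposition \ref{propswirl}, solves \eqref{swirl}.
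\end{proof}

\end{document}
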